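# Sharp bounds on the longitudinal and transversal couplings of two-level systems with arbitrary deformation tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-level system (TLS) couples to a strain $[S]$ through a symmetric tensor $[\gamma]$. In isotropic solids, the mean square coupling to longitudinal waves is known to be at least $4/3$ of the coupling to transversal ones. We find the sharp bound for every moment of order $p\ge1$, with no assumption on the form of $[\gamma]$ or on the distribution of its eigenvalues. The extremal tensor changes at $p=2$. For $p>2$ it is uniaxial, as in the model that assigns a direction to each TLS. For $p<2$ it is a pure shear, which that model does not contain. For $1\le p\le4$ the bound extends to arbitrary strain fields. It follows that the ratio of the saturated absorptions of longitudinal and transversal waves is at least $1.1238\ldots$, whereas the direction model requires $3\pi/8=1.1780\ldots$. We also show that, at equal strain amplitudes, the longitudinal wave loses more energy at any degree of saturation.

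---

The low temperature acoustic and thermal properties of glasses are governed by defects that tunnel between two configurations [1, 2]. Such a *two-level system* (TLS) has the Hamiltonian

$$H=\frac{\Delta+\delta}{2}\sigma_z-\frac{\Lambda}{2}\sigma_x,\qquad \delta=2[\gamma]:[S],\tag{1}$$

and, in the absence of strain, the excitation energy $\epsilon=\sqrt{\Delta^2+\Lambda^2}$. Here $[S]$ is the strain and $[\gamma]$ is a real symmetric $3\times3$ tensor that characterizes the defect.

A longitudinal wave with $S_{zz}=S$ couples to $\gamma_{zz}$, and a transversal wave with $2S_{xz}=S$ couples to $\gamma_{xz}$. We call an ensemble *isotropic* if, for given eigenvalues, all orientations of $[\gamma]$ are equally probable. We define

$$\gamma_l(p)=\langle|\gamma_{zz}|^p\rangle^{1/p},\qquad \gamma_t(p)=\langle|\gamma_{xz}|^p\rangle^{1/p},\tag{2}$$

where the average may carry any non-negative weight that does not depend on orientation. The two constants of the standard tunneling model are the values at $p=2$.

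Other moments appear as soon as the wave saturates the TLSs. In the usual Bloch description [3], with relaxation times $\tau_1,\tau_2$ independent of orientation, a wave of amplitude $[S]$ loses to resonant TLSs the power density

$$W=\big\langle w\,F(\beta\,[\gamma]:[S])\big\rangle,\qquad F(x)=\frac{x^2}{\sqrt{1+x^2}},\qquad \beta=\frac{\Lambda\sqrt{\tau_1\tau_2}}{\hbar\epsilon}.\tag{3}$$

The weight $w\ge0$ is also independent of orientation. Thus $W=W_2S^2-W_4S^4+\dots$ for weak waves and $W\simeq W_1S$ for strong ones. Each $W_p$, which we assume finite, is a moment of order $p$.

Anghel, Kühn, Galperin and Manninen [4, 5] built $[\gamma]$ from a direction $\hat{\mathbf t}$. In an isotropic solid their tensor is uniaxial, $[\gamma]=\tilde\gamma(\zeta'[1]+2\xi'\,\hat{\mathbf t}\hat{\mathbf t}^T)$ with $\zeta'+2\xi'=1$. They concluded that $\gamma_l(2)>\gamma_t(2)$, and their formulas give $\gamma_l^2(2)\ge\frac43\gamma_t^2(2)$. The second moments were later calculated for crystals [6], and Norris [7] obtained the factor $4/3$ from passivity in any isotropic, linearly viscoelastic solid.

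These results concern linear response only. Moreover, microscopic tensors need not be uniaxial [8]. A uniaxial dipole that changes its orientation gives a pure shear, $[\gamma]\propto{\rm diag}(1,0,-1)$ [9]. Recent work also indicates that the couplings are broadly distributed, so that different experiments probe different moments [10].

We therefore ask how small $\gamma_l(p)/\gamma_t(p)$ can be when nothing is assumed except isotropy. We shall prove that, *for every isotropic ensemble and every $p\ge1$,*

$$\gamma_l(p)\ge\kappa_p\,\gamma_t(p),\tag{4}$$

*with the best possible constant*

$$\kappa_p^p=\begin{cases}\dfrac{\overline{(1-n_1^2)^p}}{\overline{(1-n_1^2)^{p/2}(1-n_2^2)^{p/2}}}, & 1\le p\le2,\\[3ex] \dfrac{2\sqrt\pi\,\Gamma(p+\frac32)}{\Gamma(\frac{p+1}2)^2}\,\displaystyle\min_h\int_0^1|t^2-h|^p\,dt, & p\ge2.\end{cases}\tag{5}$$

The bar denotes an average over orientations, here those of a unit vector $\hat{\mathbf n}$. *Equality is reached by ${\rm diag}(1,0,-1)$ in the first case, and by $\hat{\mathbf t}\hat{\mathbf t}^T-h[1]$, with the minimizing $h$, in the second. For $1\le p\le4$ and any strain we have, more generally,*

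$$\big\langle|[\gamma]:[S]|^p\big\rangle^{1/p}\ge\kappa_p\sqrt{3/2}\;|S^\circ|\,\gamma_t(p).\tag{6}$$

Here $[S^\circ]$ is the traceless part of $[S]$, and $|A|^2=[A]:[A]$. For a longitudinal strain, (6) reduces to (4). At $p=2$ both lines of (5) give the known $4/3$. To our knowledge, the other constants have not been determined before.

It is enough to prove (4) and (6) for one randomly oriented tensor, since the $p$th powers can then be summed over the ensemble. Multiples of $[1]$ have $\gamma_{xz}=0$ and need no discussion. Any other tensor is, up to a rotation and a real factor, of the form $[\gamma_s]-h[1]$, where

$$[\gamma_s]={\rm diag}(1,s,-1),\qquad 0\le s\le1.$$

Let $\hat{\mathbf n},\hat{\mathbf m},\hat{\boldsymbol\nu}=\hat{\mathbf n}\times\hat{\mathbf m}$ be a uniformly distributed orthonormal frame, and put

$$N(s)=\min_h\overline{|\hat{\mathbf n}\cdot[\gamma_s]\cdot\hat{\mathbf n}-h|^p},\qquad T(s)=\overline{|\hat{\mathbf n}\cdot[\gamma_s]\cdot\hat{\mathbf m}|^p},\qquad J(s)=(3+s^2)^{p/2}.$$

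Note that $J\propto|\gamma_s^\circ|^p$. The best constant in (4) is given by $\kappa_p^p=\min_sN/T$. We shall establish three statements on the interval $0\le s\le1$:

- **(A)** $T/J$ is non-increasing for $1\le p\le2$ and non-decreasing for $2\le p\le4$.
- **(B)** $N/J$ is non-decreasing for $1\le p\le2$ and non-increasing for $p\ge2$.
- **(C)** $N/T$ is decreasing for $p>4$.

Together they place the minimum of $N/T$ at $s=0$ for $p\le2$ and at $s=1$ for $p\ge2$. In (A) and (B), the values $p=1,2,4$ follow by continuity in $p$.

To evaluate the two end points, let $b_0\pm b$ be the eigenvalues of $[\gamma]$ restricted to the plane normal to $\hat{\boldsymbol\nu}$. At fixed $\hat{\boldsymbol\nu}$,

$$\hat{\mathbf n}\cdot[\gamma]\cdot\hat{\mathbf n}=b_0+b\cos\vartheta,\qquad \hat{\mathbf n}\cdot[\gamma]\cdot\hat{\mathbf m}=b\sin\vartheta,\tag{7}$$

with $\vartheta$ uniformly distributed. We can write $[\gamma_s]=s[1]-\hat{\mathbf e}_+\hat{\mathbf e}_-^T-\hat{\mathbf e}_-\hat{\mathbf e}_+^T$, where

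$$\hat{\mathbf e}_\pm=\big(\pm\sqrt{(1-s)/2},\;0,\;\sqrt{(1+s)/2}\big),\qquad \hat{\mathbf e}_+\cdot\hat{\mathbf e}_-=s.$$

Projecting these vectors on the plane gives the birefringence formula of crystal optics,

$$b^2=(1-x_+^2)(1-x_-^2),\qquad x_\pm=\hat{\boldsymbol\nu}\cdot\hat{\mathbf e}_\pm.\tag{8}$$

At $s=0$ the minimizing $h$ is zero by symmetry, $n_1^2-n_3^2$ is distributed as $(1-n_2^2)\cos\vartheta$, and $\hat{\mathbf e}_+\perp\hat{\mathbf e}_-$. This gives the first line of (5). At $s=1$ the tensor is uniaxial. The second line then follows from $\overline{|t_xt_z|^p}=\Gamma(\frac{p+1}2)^2/[2\sqrt\pi\,\Gamma(p+\frac32)]$.

*We start with (A).* Traceless symmetric tensors of unit norm form a sphere $S^4$. The eigenvalues of such a tensor $[A]$ are $\sqrt{2/3}\cos(\alpha+2\pi j/3)$, and its only invariant is

$$y_A=3\sqrt6\det[A]=\cos3\alpha.$$

The uniform measure on the sphere induces $|\sin3\alpha|\,d\alpha$, so $y$ is uniform on $[-1,1]$. Invariant polynomials restrict to polynomials in $y$. By orthogonality, the invariant spherical harmonics are therefore the Legendre polynomials $P_j(y)$, of degree $3j$, as in Bohr's model of the nucleus.

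For a polynomial $\phi$, we expand $\phi([A]:[B])$ in spherical harmonics (the Funk–Hecke expansion) and average over the orientations of $[B]$. The result has the form $\sum_j\phi_jP_j(y_A)P_j(y_B)$. Its value at $y_B=1$ corresponds to $[B]=\sqrt{3/2}\,(\hat{\mathbf n}\hat{\mathbf n}^T-[1]/3)$. The addition theorem for $P_j$ then gives

$$\overline{\phi([A]:[B])}=\frac1\pi\int_0^\pi d\psi\;\overline{\phi\big(\sqrt{3/2}\;\hat{\mathbf n}\cdot[M_{y(\psi)}]\cdot\hat{\mathbf n}\big)},\tag{9}$$

where

$$y(\psi)=y_Ay_B+\sqrt{(1-y_A^2)(1-y_B^2)}\,\cos\psi$$

and $[M_y]$ is a unit traceless tensor with invariant $y$. By uniform approximation, (9) holds for all continuous $\phi$. Related product formulas are discussed in [11].

Let $\Phi(y)=\overline{|\hat{\mathbf n}\cdot[M_y]\cdot\hat{\mathbf n}|^p}$. Replacing $\hat{\mathbf n}$ by a standard Gaussian vector $\mathbf G$ changes $\Phi$ only by a constant factor. The variable $x=\frac12\mathbf G\cdot[M_y]\cdot\mathbf G$ has a second moment independent of $y$, and the mean of $\cos rx$ is

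$${\rm Re}\det([1]-ir[M_y])^{-1/2}={\rm Re}\Big(1+\frac{r^2}2+\frac{i\,r^3y}{3\sqrt6}\Big)^{-1/2}.$$

This is even in $y$ and decreases with $|y|$. As in [12], we use the fact that $|x|^p$ is a positive multiple of

$$\int_0^\infty\frac{1-\cos rx}{r^{p+1}}\,dr\quad(0<p<2),\qquad \int_0^\infty\frac{\cos rx-1+r^2x^2/2}{r^{p+1}}\,dr\quad(2<p<4).$$

Hence $\Phi$ increases with $|y|$ for $p<2$ and decreases with $|y|$ for $2<p<4$.

A transversal strain has $y_B=0$, so by (9)

$$T/J\propto\int_0^\pi\Phi\big(\sqrt{1-y^2}\cos\psi\big)\,d\psi,\qquad |y|=\frac{s(9-s^2)}{(3+s^2)^{3/2}}.$$

Here $y$ is the invariant of the normalized $[\gamma_s^\circ]$, and $|y|$ increases from 0 to 1 with $s$. This proves (A).

*For (B) and (C) we derive differential equations in $s$.* From now on $\phi(x)=|x|^p$, $p>1$, and $\eta=p+\frac12$. Sums over indices are written explicitly.

Consider a rotation-invariant function of a tensor with distinct eigenvalues $a_i$, and let $g_i$ be its derivatives with respect to $a_i$. Adding $\varepsilon$ to the $ij$ and $ji$ entries shifts $a_i$ and $a_j$ by $\pm\varepsilon^2/(a_i-a_j)$. The second derivative with respect to $\varepsilon$ is therefore $2(g_i-g_j)/(a_i-a_j)$. For $L=\overline{\phi(\hat{\mathbf n}\cdot[\gamma]\cdot\hat{\mathbf n})}$ this gives the Euler–Poisson equations [13],

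$$\partial_i\partial_jL=\frac{g_i-g_j}{2(a_i-a_j)}\qquad(i\ne j).\tag{10}$$

The function $L$ is twice continuously differentiable here even for $1<p<2$. Indeed, the quadratic form has only non-degenerate critical points on the sphere, so its density has at most a logarithmic singularity, and $\phi''$ is locally uniformly integrable.

Put

$$v_i=\sum_j\partial_i\partial_jL=\overline{n_i^2\phi''}>0,\qquad v=\sum_iv_i.$$

Homogeneity gives $\sum_ja_j\partial_i\partial_jL=(p-1)g_i$. Combined with (10), this yields $a_iv_i=\eta g_i-\frac12\sum_jg_j$.

Now set $(a_1,a_2,a_3)=(1,s,-1)$ and evaluate $L$ at the eigenvalues $a_i-h$, where $h=h_N(s)$ is the unique minimizer in $N$. The condition for the minimum is $\sum_ig_i=0$. Differentiating it gives $h_N'=v_2/v$, and hence $N''=\partial_2^2L-v_2^2/v$. Using (10), we obtain for $U=N$

$$\begin{gathered}\sum_ig_i=0,\qquad g_2=U',\qquad \sum_ia_ig_i=pU,\qquad \eta g_i=(a_i-h)v_i,\\ U''=v_2\Big(1-\frac{v_2}v\Big)-\frac{pU-4sU'}{2(1-s^2)}.\end{gathered}\tag{11}$$

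For any positive function $U$ we introduce

$$q=s+(1-s^2)\frac{U'}{pU}.$$

The first line of (11) gives

$$(g_1,g_2,g_3)=pU\Big(\frac{1-q}{2(1-s)},\ \frac{q-s}{1-s^2},\ -\frac{1+q}{2(1+s)}\Big),\qquad v=\frac{\eta pU\,(q-h)}{(s-h)(1-h^2)}.$$

Inserting these into the second line, we find

$$(1-s^2)\,q'=\mathcal Q(q,h)\equiv\frac{1-2sq+q^2}{2}+\eta\,(1-q^2)\frac{q-s}{q-h}.\tag{12}$$

Equation (12) uses only (11). For $U=N$, the relation $h_N'=v_2/v$ adds

$$(1-s^2)\,h'=\mathcal H(q,h)\equiv(1-h^2)\frac{q-s}{q-h}.\tag{13}$$

Since $h_N(0)=0$, $0<h_N'<1$ and $v_i>0$, we have

$$0<h_N<s<q_N<1\qquad(0<s<1).\tag{14}$$

For $h<s<q<1$ the function $\mathcal Q$ increases with $h$. If also $|h|<1$, then $\mathcal H$ increases with $q$. Furthermore, $s-h_N$ stays bounded away from zero as $s\to1$, so differentiating (12) shows that

$$\partial_q\mathcal Q(q,h_N)=O(1-s)\qquad\text{uniformly for } s<q<1.\tag{15}$$

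We shall use twice the following form of Kamke's comparison principle [14]. Suppose that on $(0,1)$

$$(1-s^2)X'=AX+BZ,\qquad(1-s^2)Z'=CX+EZ+f,\qquad B,C,f\ge0,\tag{16}$$

with continuous coefficients. *If $X(s_0)>0$, then either $X>0$ and $Z\ge0$ on $[s_0,1)$, or $X>0$ and $Z\le0$ on $(0,s_0]$.*

To see this, remove $A$ and $E$ by integrating factors. If $Z(s_0)\ge0$, every term of the forward Picard series is non-negative. If $Z(s_0)<0$, the same is true of the backward series for $(X,-Z)$.

*To prove (B)*, let $\lambda=(2p+1)/15$ and

$$q_J=\frac{4s}{3+s^2},\qquad h_J=q_J-\lambda\,\frac{s(9-s^2)}{3+s^2}.$$

Here $q_J$ is the function $q$ of $U=J$. We have $(q_J-s)/(q_J-h_J)=(1-s^2)/[\lambda(9-s^2)]$, so $h_J<s<q_J<1$. Substitution shows that this pair satisfies (12) exactly, while

$$f\equiv\mathcal H(q_J,h_J)-(1-s^2)h_J'=\frac{12(p-2)(3p-1)}{5(2p+1)}\Big(\frac{1-s^2}{3+s^2}\Big)^2.\tag{17}$$

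Let $p>2$, and put

$$X=q_N-q_J=\frac{1-s^2}{p}\Big(\ln\frac NJ\Big)',\qquad Z=h_N-h_J.$$

We subtract the equations for the two pairs, changing first $q$ at fixed $h_N$ and then $h$ at fixed $q_J$. This gives (16) with $B,C,f>0$, and $A=O(1-s)$ by (15).

Suppose $X(s_0)>0$. In the first alternative, $X'\ge-{\rm const}\cdot X$ on $[s_0,1)$. Then $X$ cannot tend to zero as $s\to1$. But it must, because both $q_N$ and $q_J$ lie between $s$ and 1.

In the second alternative, $X>0$ near $s=0$. However,

$$h_N'(0)=\frac{\overline{n_2^2(1-n_2^2)^{p-2}}}{\overline{(1-n_2^2)^{p-2}}}=\frac1{2p-1}.$$

Equations (12) and (13) then give $q_N'(0)=\frac12+\eta h_N'(0)=1+1/(2p-1)$. Since $q_J'(0)=4/3$, we get $X(0)=0$ and $X'(0)<0$, again a contradiction. Hence $X\le0$.

For $1<p<2$, both $f$ and $X'(0)$ change sign, and the same argument applies to $(-X,-Z)$. This proves (B).

*For (C), let $p>4$.* We first show that $T$ also obeys (11). Regard $T$ as a function of the three eigenvalues, with derivatives $g_i$. It does not change under a common shift of the eigenvalues. Define the tensor

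$$[\omega]=\tfrac14\,\overline{\hat{\boldsymbol\nu}\hat{\boldsymbol\nu}^T\,\phi''(\hat{\mathbf n}\cdot[\gamma]\cdot\hat{\mathbf m})},$$

which is diagonal together with $[\gamma]$ and has entries $\omega_k>0$.

For distinct $i,j,k$ we have $(n_im_j+n_jm_i)^2=4n_im_in_jm_j+\nu_k^2$. The argument leading to (10), followed by homogeneity, now gives

$$\partial_i\partial_jT=\frac{g_i-g_j}{2(a_i-a_j)}-\omega_k,\qquad \eta g_i=(a_i-a_j)\omega_k+(a_i-a_k)\omega_j.\tag{18}$$

We apply the star–triangle substitution of circuit theory,

$$v_i=\frac{\omega_1\omega_2+\omega_2\omega_3+\omega_3\omega_1}{\omega_i},\qquad h_T=\frac1v\sum_ia_iv_i,$$

for which $\omega_k=v_iv_j/v$. Together with $T''=-\partial_1\partial_2T-\partial_3\partial_2T$, equations (18) become (11) with $U=T$ and $h=h_T$.

The main step is to show that $h_T<0$ on $(0,1)$. Put

$$\Sigma_\pm=\omega_1\pm\omega_3,\qquad \mu=\Sigma_-/\Sigma_+,\qquad \theta=2\omega_2/\Sigma_+.$$

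The sign of $h_T$ is that of $1/\omega_1+s/\omega_2-1/\omega_3$, and so it is that of $s(1-\mu^2)-2\theta\mu$. It therefore suffices to prove

$$\theta\ge1,\qquad\mu\ge s/2.\tag{19}$$

By (7) and (8), $\omega_k$ is proportional to $\overline{\nu_k^2R}$, with $R=[(1-x_+^2)(1-x_-^2)]^{(p-2)/2}$. An integration by parts along the circles around $\hat{\mathbf e}_-$ gives

$$\overline{(x_+-sx_-)\,x_+R}=(1-s^2)\,\overline{\nu_2^2\,\frac{\partial(x_+R)}{\partial x_+}}\le(1-s^2)\,\overline{\nu_2^2R}.$$

We add the same inequality with $x_+$ and $x_-$ exchanged. Since $x_+^2+x_-^2-2sx_+x_-=(1-s^2)(\nu_1^2+\nu_3^2)$, the result is $\omega_1+\omega_3\le2\omega_2$, that is, $\theta\ge1$.

For the second inequality in (19), note that (18) implies

$$\eta T'=\Sigma_-+s\Sigma_+,\qquad \eta pT=(1+s^2)\Sigma_++2s\Sigma_-+4\omega_2,\qquad T''=\Sigma_+-\frac{pT-4sT'}{2(1-s^2)}.\tag{20}$$

One more relation comes from $\hat{\boldsymbol\nu}\cdot\hat{\mathbf n}=\hat{\boldsymbol\nu}\cdot\hat{\mathbf m}=0$. It makes $[\omega]$ divergence-free as a function of the symmetric tensor $[\gamma]$. By rotation covariance, adding $\varepsilon$ to $\gamma_{2j}$ and $\gamma_{j2}$ changes $\omega_{2j}$ by $\varepsilon(\omega_2-\omega_j)/(a_2-a_j)$ to first order. Therefore

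$$\omega_2'=-\frac12\sum_{j=1,3}\frac{\omega_2-\omega_j}{a_2-a_j},\qquad\text{or}\qquad 2(1-s^2)\omega_2'=2s\omega_2-\Sigma_--s\Sigma_+.$$

Eliminating $T$ from (20) with the help of this relation, we obtain

$$(1-s^2)\Sigma_+'=p\Sigma_--(p-2)s\Sigma_+,\qquad(1-s^2)\Sigma_-'=(p-1)(\Sigma_+-s\Sigma_-)-2\omega_2.$$

In terms of the two ratios,

$$(1-s^2)\mu'=p-1-s\mu-p\mu^2-\theta,\qquad(1-s^2)\theta'=(p-1)s\theta-p\mu\theta-\mu-s.\tag{21}$$

Both ratios are continuously differentiable on $[0,1]$. At $s=0$, symmetry gives $\omega_1=\omega_3$, so $\mu(0)=0$. At $s=1$ it gives $\omega_1=\omega_2$, so $\theta=1+\mu$. The first of equations (21) then yields $\mu(1)=(p-2)/p>\frac12$.

The pair $\mu_0=s/2$, $\theta_0=p-\frac32-\frac14ps^2$ solves the first of equations (21). The differences $X=\mu_0-\mu$ and $Z=\theta-\theta_0$ obey (16), with bounded $A$, with $B=1$ and $C=p\theta_0+1>0$, and with

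$$f=s\Big[\frac{p-2}2\,\theta_0-\frac32+\frac p2(1-s^2)\Big]\ge s\Big[\frac38(p-2)^2-\frac32\Big]>0.$$

Suppose $X(s_0)>0$. The first alternative contradicts $X(1)<0$. In the second, $X'\le{\rm const}\cdot X$ on $(0,s_0]$, which contradicts $X(0)=0$. This completes the proof of (19).

We now have $-1<h_T<0<h_N$, and (11) gives $s<q_T<1$. Both $q_N$ and $q_T$ satisfy (12), and $\mathcal Q$ increases with $h$. Their difference $X=q_N-q_T$ therefore obeys $(1-s^2)X'>AX$, with $A=O(1-s)$ by (15). Since $X\to0$ as $s\to1$, it must be negative on $(0,1)$. This proves (C), and with it (4) and (5).

For an arbitrary strain we write

$$[\gamma]:[S]=\tfrac13{\rm tr}[\gamma]\,{\rm tr}[S]+[\gamma^\circ]:[S^\circ].$$

The first term does not depend on orientation. Applying (9) and bounding the integrand for each $\psi$, we get

$$\overline{|[\gamma]:[S]|^p}\ge\big(\sqrt{3/2}\,|S^\circ||\gamma^\circ|\big)^p\min_s\frac{N(s)}{|\gamma_s^\circ|^p}.$$

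On the other hand, $\overline{|\gamma_{xz}|^p}\le|\gamma^\circ|^p\max_s\big(T(s)/|\gamma_s^\circ|^p\big)$. For $1\le p\le4$, statements (A) and (B) place this minimum and this maximum at the same end point. Their ratio is thus $\kappa_p^p$, which proves (6).

Let us now evaluate the constants that enter the absorption. For $p=1$ the numerator in (5) is $2/3$. Expanding the second square root in the denominator, we find

$$\overline{\sqrt{(1-n_1^2)(1-n_2^2)}}=\frac\pi4\sum_{j\ge0}\Big(\frac{(1/2)_j}{j!}\Big)^3\Big[1+\frac{1+2j}{1-2j}-\frac1{(1-2j)(j+1)}\Big].$$

Put $K=\Gamma(\frac14)^2/(4\sqrt\pi)$. The three series are given by the theorems of Watson (the first two) and Dixon (the third) [15]:

$${}_3F_2(\tfrac12,\tfrac12,\tfrac12;1,1;1)=\frac{4K^2}{\pi^2},\quad {}_3F_2(-\tfrac12,\tfrac32,\tfrac12;1,1;1)=\frac1{K^2},\quad {}_3F_2(\tfrac12,\tfrac12,-\tfrac12;1,2;1)=\frac{8K^2}{3\pi^2}.$$

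For $p=4$ the minimization in (5), with $h=\frac13+e$, is that of $\frac{16}9(1-4e)+56e^2+105e^4$. At equal frequency and temperature we obtain the sharp bounds

$$\frac{W_1^l}{W_1^t}\ge\frac{8\pi K^2}{4K^4+3\pi^2}\approx1.1238,\qquad\frac{W_2^l}{W_2^t}\ge\frac43,\qquad\frac{W_4^l}{W_4^t}\ge\kappa_4^4\approx1.554.\tag{22}$$

The intensity of a wave of velocity $c$, in a solid of density $\rho$, is $\rho c^3S^2/2$. At equal intensities, the saturated attenuation coefficients therefore satisfy

$$\alpha_l/\alpha_t\ge\kappa_1(c_t/c_l)^{3/2}.$$

This is the nonlinear counterpart of the bound $\frac43(c_t/c_l)^3$ of [7].

At intermediate amplitudes we do not obtain a sharp constant, but we can show that $W^l>W^t$. We absorb $\beta S$ into $[\gamma]$. By (7), it is enough to prove that the even function

$$Y(b_0)=\int_0^\pi F(b_0+b\cos\vartheta)\,d\vartheta$$

increases for $b_0>0$, because $b_0$ vanishes for all planes only if $[\gamma]=0$. For $b_0\ge b$ this is evident. For $|b_0|<b$ we show that $Y''>0$.

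The function $F''=(2-x^2)(1+x^2)^{-5/2}$ changes sign, for $x>0$, only at $\sqrt2$. With $d_\pm=b\pm b_0$, the part of $Y''$ coming from $x>0$ is

$$\int_0^{d_+}\frac{F''(x)\,dx}{\sqrt{(d_-+x)(d_+-x)}}\ge\frac1{\sqrt{d_-+\sqrt2}}\int_0^{d_+}\frac{F''(x)\,dx}{\sqrt{d_+-x}}.$$

The last integral is clearly positive if $d_+\le\sqrt2$. Otherwise, its positive part exceeds $F'(\sqrt2)/\sqrt{d_+}>1/\sqrt{d_+}$.

For $x>\sqrt2$, the integral of $|F''|$ is $F'(\sqrt2)-1<0.09$, and $x|F''|\le1/12$. Splitting the range at $d_+/2$, we bound the negative part by

$$\big(0.09\sqrt2+\sqrt2/6\big)/\sqrt{d_+}<1/\sqrt{d_+}.$$

The part coming from $x<0$ is treated in the same way, with $d_+$ and $d_-$ exchanged. So the longitudinal wave loses more energy than the transversal one at every common strain amplitude.

The first bound in (22) also provides a test of the direction model. For uniaxial tensors $\hat{\mathbf t}\hat{\mathbf t}^T-h[1]$ with $0\le h\le1$,

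$$\frac{W_1^l}{W_1^t}=\frac{3\pi}2\Big(\frac13-h+\frac43h^{3/2}\Big).\tag{23}$$

The minimum over all real $h$ is $3\pi/8\approx1.178$, at $h=1/4$. A ratio between $1.124$ and $1.178$ would therefore exclude *every* isotropic mixture of uniaxial TLSs. The reorienting dipoles of [9] reach the lower value.

Linear measurements cannot make this distinction, since all traceless tensors give $W_2^l/W_2^t=4/3$. The saturated ratio of a traceless tensor, in contrast, increases with $|y|$, by (A) and the monotonicity of $\Phi$. It runs from $\kappa_1$ for a pure shear to $2\pi/(3\sqrt3)\approx1.209$ for a uniaxial tensor. This regime is of interest because nearly traceless tensors have been reported in model glasses [16].

For fused silica, the linear data leave two values of the parameter of the direction model, $\xi'=0.55$ and $\xi'=1.2$ [5]. If there is a single type of TLS, (23) with $h=1-1/(2\xi')$ predicts saturated ratios of about $1.3$ and $1.6$, respectively. A measurement in saturation would select one of them.

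In conclusion, we determined the smallest possible ratio of the longitudinal and transversal TLS couplings in an isotropic solid, for every moment of order $p\ge1$ and for arbitrary deformation tensors. For $1\le p\le4$ we extended the bound to arbitrary strain fields. The known factor $4/3$ marks the point at which the extremal tensor changes from a pure shear to a uniaxial one. Within the Bloch description, longitudinal waves lose more energy than transversal ones at all amplitudes, and the saturated ratio can reveal TLSs that cannot be described by a single direction.
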